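\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\NB}{\overline{\mathcal{N}}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ord}{\operatorname{Ord}}
\newcommand{\dist}{\operatorname{dist}}
\let\epsilon=\varepsilon

\begin{document}

\title{Self-Touching Chains Form a Contractible Space,\\ and Generically a Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbott, Demaine, and Gassend extended the Carpenter's Rule Theorem to chains that may touch themselves: up to rigid motions and orientation, the noncrossing configurations of a planar chain, annotated with the order of overlapping bars, form a connected space. We prove that this space is contractible, for every open or closed chain. This answers a question of Igamberdiev and Panina. When the bar lengths avoid one algebraic hypersurface, we determine the space completely: it is a closed ball, whose interior consists of the nontouching configurations. Examples show that some lengths must be excluded, and that finitely many hyperplanes do not suffice. We also show that every self-touching chain can be unfolded expansively. The main step is to prove that, once the lengths are allowed to vary, the noncrossing configurations form a manifold with boundary.
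\end{abstract}

\section{Introduction}

A chain of rigid bars in the plane cannot lock. Connelly, Demaine, and Rote~\cite{CDR} proved that every simple open chain can be straightened, and every simple polygon convexified, by an \emph{expansive} motion, along which no distance between vertices decreases. Their theorem also controls whole families of configurations: modulo isometries, the nontouching configurations of a chain form a contractible space. For polygons with generic side lengths, Shimamoto and Wootters~\cite{SW} identified it with a Euclidean space.

Much less is known once the bars are allowed to touch. It was conjectured in~\cite{CDR} that the closure of the nontouching configurations is also contractible. Shimamoto and Wootters disproved this with a quadrilateral, and Igamberdiev and Panina~\cite{IP} found chains whose closure has homology in high dimensions. In these examples, overlapping bars pass through one another, because their positions do not say which lies on which side.

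The missing information is recorded in the self-touching configurations of Connelly, Demaine, and Rote~\cite{CDR2}, and in the equivalent \emph{annotated} configurations of Abbott, Demaine, and Gassend~\cite{ADG}. The Generalized Carpenter's Rule Theorem of~\cite{ADG} says that the annotated space is connected for an open chain, and has at most two components for a closed chain. Igamberdiev and Panina asked whether it is contractible. As far as we know, nothing beyond connectivity has been proved. The argument of~\cite{ADG} takes closures of connected sets, and the examples above show that taking closures can destroy contractibility.

\paragraph{Our results.}
Consider the annotated noncrossing configurations of a chain modulo rigid motions, with the orientation fixed if the chain is closed. We prove that this space is contractible for all bar lengths. Thus every continuous family of self-touching chains can be brought to one configuration, continuously in the family, with no stretching and no crossing.

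The strongest statement one could hope for is that the space is a closed ball whose interior is the set of nontouching configurations. We prove this for all lengths outside an algebraic hypersurface, and in particular for algebraically independent lengths. We also show that it is false for some lengths. Finally, we extend the expansive motions of~\cite{CDR} to all self-touching chains.

Contractibility and the ball theorem both come from a local result. If the lengths are left free, the noncrossing configurations form a manifold with boundary, and the boundary is exactly where touching occurs. This strengthens, for chains, the theorem of Rib\'o Mor~\cite{Ribo} that every self-touching configuration has a nontouching perturbation.

We borrow several ideas. Fixing the $x$-coordinates of a drawing makes planarity a linear condition, as in~\cite{BCH,PT}. Our perturbations are a one-dimensional form of Tutte's barycentric method~\cite{Tutte}, on which Rib\'o Mor's proof is also based. Basu, Gabrielov, and Vorobjov~\cite{BGV} recognize semi-algebraic balls by cutting and regluing, as we do. The step from stretched lengths to exact lengths follows~\cite{ADG}.

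\paragraph{Outline.}
Section~\ref{sec:prelim} recalls annotated configurations and the topology that we need. Section~\ref{sec:types} divides the configurations into pieces with convex fibers, and Section~\ref{sec:manifold} glues these pieces into a manifold. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:expansive} constructs expansive motions, and Section~\ref{sec:examples} gives chains whose space is not a ball.

\section{Preliminaries}\label{sec:prelim}

\subsection{Noncrossing Configurations}

A \emph{chain} is a path (an \emph{open} chain) or a cycle of length at least three (a \emph{closed} chain). It has $n$ edges, called \emph{bars}, and a set $V$ of $m$ vertices. A \emph{linkage} $\LL$ is a chain together with lengths $\ell\in\RR_{>0}^n$. Bars of length zero, which are permitted in~\cite{ADG}, can be contracted~\cite[Section 4]{ADG}, and we exclude them.

\begin{definition}
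A \emph{placement} is a map $p:V\to\RR^2$ that gives every bar positive length. Its vector of bar lengths is $\lambda(p)$. It is \emph{nontouching} if bars meet only at common vertices.
\end{definition}

For oriented segments $e,e'$, let $\ord(e,e')$ be the length of the part of $e$ covered by the orthogonal projection of the portion of $e'$ to the left of $e$, minus the corresponding length on the right. The \emph{annotation} of a nontouching placement is the matrix of these values over all pairs of bars. The function $\ord$ is semi-algebraic and invariant under rigid motions, by which we always mean orientation-preserving ones. We need one more property~\cite[Lemma 1]{ADG}. Suppose that nontouching placements converge to a placement $p$. Then $\ord(e,e')$ converges to its value at $p$, unless $e$ and $e'$ are distinct and overlap in $p$ along a segment of length $\mu>0$. In that case it can accumulate only at $\pm\mu$, and the sign tells from which side $e'$ approaches $e$.

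\begin{definition}
Let $\NN$ be the set of annotated nontouching placements, and let $\NB$ be its closure in $\{\text{placements}\}\times\RR^{n\times n}$. The space of \emph{noncrossing configurations} of $\LL$ is $A(\LL)=\{P\in\NB:\lambda(P)=\ell\}$.
\end{definition}

This is the space of~\cite{ADG}. A point of $\NB$ is a placement together with a choice of side for each pair of overlapping bars.

\begin{definition}
Let $N\subset\NN$ consist of the placements whose first bar starts at the origin and points along the positive $x$-axis and which, for a closed chain, run counterclockwise. Let $Y$ be the closure of $N$ in $\NB$. Put $X(\ell)=Y\cap\lambda^{-1}(\ell)$ and $N(\ell)=N\cap\lambda^{-1}(\ell)$.
\end{definition}

The map $\lambda:Y\to\RR^n_{>0}$ is proper. All these sets are semi-algebraic and defined over $\mathbb{Q}$.

\subsection{Semi-Algebraic and Piecewise Linear Topology}

Finitely many closed semi-algebraic sets can be triangulated simultaneously near a point. The resulting links are semi-algebraic invariants~\cite[Chapter 9]{BCR}, and so are well defined up to PL homeomorphism~\cite[Corollary 4.3]{SY}. We call a locally closed semi-algebraic set a \emph{$k$-manifold} if each link is a PL $(k-1)$-sphere (at \emph{interior} points) or a PL $(k-1)$-ball (at \emph{boundary} points). Such a set is a topological manifold with boundary, so it is homotopy equivalent to its interior. We use the following standard facts.

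\begin{itemize}
\item[(T1)] If two PL $k$-balls intersect in a PL $(k-1)$-ball that lies in the boundary of each, then their union is a PL $k$-ball~\cite[Corollary 3.16]{RS}.
\item[(T2)] If $M\times\RR^k$ is a manifold, then so is $M$, and the interiors correspond. Indeed, each link in $M$ is the link of a simplex in $M\times\RR^k$, and hence is a PL sphere or ball.
\item[(T3)] The target of a continuous semi-algebraic map has a finite semi-algebraic partition such that the map is semi-algebraically trivial over each part, compatibly with a given semi-algebraic subset. This theorem of Hardt holds over every real closed field~\cite[Section 9.3]{BCR}.
\item[(T4)] If $u\ge0$ is continuous and semi-algebraic on a compact semi-algebraic set, then $\{u=0\}$ is a deformation retract of $\{u<\epsilon\}$ for all small $\epsilon>0$; see~\cite{Durfee}.
\item[(T5)] A compact manifold with interior homeomorphic to $\RR^d$ is homeomorphic to a closed ball. Indeed, a collar shows that its boundary is a homotopy sphere. This is a sphere by the topological Poincar\'e conjecture (Smale, Newman, Freedman, Perelman), and the generalized Schoenflies theorem~\cite{Brown1} applies to a parallel copy of it.
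\end{itemize}

The next lemma handles convex sets that collapse over the boundary of a parameter space.

\begin{lemma}\label{lem:convex}
Let $B$ be a closed convex polyhedron. For $x$ in an open subset of $B$, let $K(x)\subset\RR^m$ be a nonempty compact convex set, continuous in $x$ for the Hausdorff metric, with nonempty interior whenever $x$ is in the relative interior of $B$. Suppose that $E=\{(x,y):y\in K(x)\}$ is semi-algebraic. Then $E$ is a $(\dim B+m)$-manifold. Its interior points are those with $x$ in the relative interior of $B$ and $y$ in the interior of $K(x)$.
\end{lemma}

\begin{proof}
Let $\DD$ be the closed unit ball. For $x$ in the relative interior of $B$, let $r(x)$ be half the inradius of $K(x)$, and let $c(x)$ be the point of least norm with $c(x)+r(x)\DD\subset K(x)$. Both are continuous and semi-algebraic. Radial rescaling about $c(x)$ identifies this part of $E$ with a product with $\DD$.

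Near a boundary point of $B$, choose semi-algebraic coordinates $x=(b,s)$, where $b$ ranges over a cube and $s\ge0$ vanishes on the boundary. Let $\delta(s)$ be the largest Hausdorff distance between $K(b,s')$ and $K(b,0)$, over all $b$ and all $s'\le s$. Put $\epsilon(s)=s+\sqrt{\delta(s)}$. This function is continuous, semi-algebraic, and strictly increasing, with $\epsilon(0)=0$ and $\delta\le\epsilon^2$. For small $s>0$, write $K=K(b,s)$ and compose three homeomorphisms
\[
K\longrightarrow K+\epsilon r\DD\longrightarrow K+\epsilon\DD\longrightarrow K(b,0)+\epsilon\DD .
\]
The first and third are radial rescalings about $c$. The second sends each boundary point $k+\epsilon r\nu$, where $k$ is its nearest point in $K$, to $k+\epsilon\nu$, and is extended by coning from $c$.

Each of the three maps moves points by $O(\epsilon)$, uniformly in $b$. For the first, this is because $K+\epsilon r\DD\subset c+(1+\epsilon)(K-c)$. For the second it is immediate. For the third, the two bodies are within Hausdorff distance $\epsilon^2$, and both contain $c+(\epsilon-\epsilon^2)\DD$. Hence the composite extends by the identity over $s=0$. It gives a local semi-algebraic homeomorphism from $E$ to
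\[
\bigl\{(b,s,y): s\ge\epsilon^{-1}\bigl(\dist(y,K(b,0))\bigr)\bigr\}.
\]
This is the epigraph of a continuous semi-algebraic function, and its points with $s=0$ lie on the graph.
\end{proof}

\section{Placements of a Fixed Type}\label{sec:types}

\subsection{Strands and Types}

Write a placement as $(x,y)\in\RR^V\times\RR^V$, and call $x_v$ the \emph{abscissa} of $v$. Choose a left and a right endpoint for each bar, and let $\Omega$ be the open convex set of vectors $x$ that respect these choices strictly. Fix $H>0$. We call the lines at heights $-H$ and $H$ the \emph{floor} and the \emph{ceiling}.

The chain splits into maximal left-to-right subpaths, its \emph{strands}. For $x\in\Omega$, a strand $S$ is the graph of a piecewise linear function $f_S$ on a closed interval $I_S$. The ends of $S$ are its left and right \emph{tips}. A tip shared by two strands is a \emph{fold}.

In a nontouching placement, if $S\ne T$ and $I_S\cap I_T\neq\emptyset$, then one strand lies strictly below the other on $I_S\cap I_T$, except at common folds. We write $S\prec T$ if $S$ is the lower one, and call the two strands \emph{related}.

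The relation $\prec$ is acyclic. Indeed, an interval graph has no induced cycle of length greater than three, so a shortest directed cycle would be a triangle. Its three intervals would share an abscissa, where the three heights would be equal. But no point lies on three strands.

\begin{definition}
The \emph{type} $\tau$ of a nontouching placement with $x\in\Omega$ consists of the weak order of the abscissas and the relation $\prec$. Let $N_\tau$ be the set of nontouching placements of type $\tau$ with all $|y_v|<H$. Let $D_\tau$ be the relatively open cone of vectors $x$ with this weak order. For $x\in\overline D_\tau\cap\Omega$, put
\[
K_\tau(x)=\bigl\{y\in[-H,H]^V: f_S\le f_T\text{ on }I_S\cap I_T\text{ whenever }S\prec T\text{ in }\tau\bigr\}.
\]
\end{definition}

By a type we always mean one that occurs, so $N_\tau\ne\emptyset$. The sets $K_\tau(x)$ are compact and convex, and their graph is closed over $\overline D_\tau\cap\Omega$.

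Fix $\tau$. A strand $S$ \emph{spans} a vertex $v$ if $x_v\in I_S$ for $x\in D_\tau$. A fold $w$ with strands $S\prec T$ \emph{encloses} $v$ if $S$ and $T$ span $v$, and $v$ lies on a strand $R$ with $S\prec R\prec T$. Such a strand $R$ cannot span $w$, for it would pass through $w$. We call $x\in\overline D_\tau\cap\Omega$ \emph{pinched} if some fold has the same abscissa as a vertex that it encloses. No point of $D_\tau$ is pinched.

\subsection{Barycentric Placements}

Among the strands that span $v$ but do not contain it, let $U(v)$ be the $\prec$-least one above $v$, and let $L(v)$ be the $\prec$-greatest one below $v$. If there is none, use the ceiling or the floor. Given $x\in\overline D_\tau\cap\Omega$ and $\theta\in(0,1)^V$, consider the linear system
\begin{equation}\label{eq:bary}
y_v=(1-\theta_v)\,f_{L(v)}(x_v)+\theta_v\,f_{U(v)}(x_v)\qquad(v\in V).
\end{equation}

\begin{lemma}\label{lem:solve}
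The system \eqref{eq:bary} has a unique solution $y(x,\theta)$. It is continuous in $(x,\theta)$ and satisfies $|y_v|<H$.
\end{lemma}

\begin{proof}
Allow $H=0$ for the moment. Suppose that a solution has maximum $h$ with $h\ge H$ and $h>-H$. Let $Z$ be the set of leftmost vertices at height $h$. For $v\in Z$, equation \eqref{eq:bary} forces $f_{L(v)}(x_v)=h$, so $L(v)$ is a strand. Its point over $x_v$ is a vertex $v'\in Z$, since otherwise the left endpoint of the bar through that point would have height $h$. The lowest strand containing $v'$ is equal to or below $L(v)$, which is below every strand containing $v$. Repeating this step contradicts the acyclicity of $\prec$.

The same argument applies to the minimum. For $H=0$ we conclude that the homogeneous system has only the zero solution, and for $H>0$ we obtain the bound. The coefficients are continuous in $(x,\theta)$.
\end{proof}

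We next show that a solution has only those contacts that it cannot avoid.

\begin{lemma}\label{lem:contact}
Suppose that $y=y(x,\theta)$ lies in $K_\tau(x)$, and that two related strands meet in $(x,y)$ at a point $q$ with abscissa $\xi$. Then they have equal heights at $\xi$ for every $y'\in K_\tau(x)$. If $x$ is not pinched, then $q$ is the position of a common fold of the two strands.
\end{lemma}

\begin{proof}
Consider the graph of the relation $\prec$ on the strands through $q$. A \emph{stack} is a component of this graph with at least two members. Call a vertex $v$ at $q$ \emph{covered} if it is spanned by a strand that passes through $q$ but does not contain $v$. Then one of $L(v),U(v)$ passes through $q$, because $y\in K_\tau(x)$. By \eqref{eq:bary} both do, and by Lemma~\ref{lem:solve} both are strands. Hence \emph{a maximal or minimal strand of a stack has no covered vertex at $q$}.

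We claim that each stack has a \emph{bottom} and a \emph{top}, with all its other strands related to both and lying between them, and that it is of one of two kinds.
\begin{itemize}
\item[(A)] The bottom and top pass through $q$ in the interiors of two collinear bars.
\item[(B)] The bottom and top are the strands of a fold at $q$, and each other strand of the stack has a tip at $q$ enclosed by this fold.
\end{itemize}

First suppose that some strand passes through $q$ in the interior of a bar. It covers every vertex at $q$. So every maximal or minimal strand also passes through $q$ in the interior of a bar, and is related to all other strands through $q$. This gives a unique top and bottom. Their bars are collinear because they touch without crossing. This is (A).

Otherwise every strand through $q$ has a vertex there. Let $T$ be maximal in the stack, with vertex $v$ at $q$. If $v$ is not a tip, then $T$ covers all other vertices at $q$. Then $T$ is also minimal, which is impossible in a stack. So $v$ is a tip, say a left tip. As $v$ is not covered and the stack is connected, all strands of the stack that do not contain $v$ lie strictly to the right of $v$ in $\tau$. Their vertices at $q$ are therefore covered by each strand containing $v$. So every maximal or minimal strand contains $v$, and we have (B). This proves the claim.

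In case (B), the bottom and top have the same height at $\xi$ for every $y'$, and hence so does the whole stack. If $x$ is not pinched, the stack has no further strands. This proves the lemma in case (B).

In case (A), let $e$ and $e'$ be the bottom and top bars, and let $J=e\cap e'$. At each point of $J$ consider the stack containing their two strands. Wherever this stack has kind (A), its bottom and top bars squeeze $e$, so they lie on the line of $J$. They then remain the bottom and top at nearby points of $J$. The stack has kind (A) throughout the interior of $J$, so its bottom and top there are the strands of $e$ and $e'$. At an end of $J$, one of these two strands has a vertex. The stack there must therefore have kind (B).

By case (B), $e$ and $e'$ have equal heights over both ends of $J$, for every $y'\in K_\tau(x)$. So they have equal heights at $\xi$, as do all strands between them. Finally, if $x$ were not pinched, both ends of $J$ would be common folds of $e$ and $e'$. This is impossible, since distinct bars do not share both endpoints.
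\end{proof}

\begin{lemma}\label{lem:perturb}
Let $x\in\overline D_\tau\cap\Omega$.
\begin{itemize}
\item[(a)] The set $K_\tau(x)$ is nonempty and depends continuously on $x$.
\item[(b)] If $x$ is not pinched and unrelated strands have disjoint intervals at $x$, then some $y\in K_\tau(x)$ gives a nontouching placement with the same relation $\prec$ as $\tau$.
\item[(c)] If $x\in D_\tau$, the interior of $K_\tau(x)$ is nonempty and equals $\{y:(x,y)\in N_\tau\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the pairs $(x,\theta)\in D_\tau\times(0,1)^V$ with $(x,y(x,\theta))\in N_\tau$. This set is nonempty, since each element of $N_\tau$ solves \eqref{eq:bary} for some $\theta$. It is open by continuity, and closed by Lemmas~\ref{lem:solve} and~\ref{lem:contact}. So it is all of $D_\tau\times(0,1)^V$. Taking limits gives $y(x,\theta)\in K_\tau(x)$ for every $x\in\overline D_\tau\cap\Omega$.

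Let $y^\circ$ be the solution with all $\theta_v=\frac12$. Lemma~\ref{lem:contact} applied to $y^\circ$ gives (b). For (c), the fiber of $N_\tau$ over $x$ is open and contains $y^\circ$. Each interior point of $K_\tau(x)$ is a convex combination of $y^\circ$, with positive weight, and a point of $K_\tau(x)$. It therefore lies in this fiber.

For (a), it remains to prove lower semicontinuity. Take $y\in K_\tau(x)$ and put $y^t=(1-t)y+ty^\circ$ for $0<t<1$. The two vertical gaps from $v$ to $L(v)$ and $U(v)$ are equal in $y^\circ$. If they are positive, then both are positive in $y^t$. If they are zero, then both are zero in $y^t$, by Lemma~\ref{lem:contact}. Hence $y^t=y(x,\theta)$ for some $\theta\in(0,1)^V$. As $x'\to x$, the points $y(x',\theta)\in K_\tau(x')$ converge to $y^t$. Now let $t\to0$.
\end{proof}

\subsection{Closed Pieces}

Let $Y_\tau$ be the set of points of $\NB$ that have $x\in\Omega$ and are limits of points of $N_\tau$.

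\begin{lemma}\label{lem:piece}
The set $Y_\tau$ is a $(\dim D_\tau+m)$-manifold with interior $N_\tau$. If $Q\in Y_\tau$, and $\tau'$ is a type with $x(Q)\in\overline D_{\tau'}$ whose relation $\prec$ is contained in that of $\tau$, then $Q\in Y_{\tau'}$.
\end{lemma}

\begin{proof}
In a limit of placements of type $\tau$, the annotation of two overlapping bars is determined by the relation between their strands. By Lemma~\ref{lem:perturb}, forgetting the annotation is therefore a semi-algebraic homeomorphism from $Y_\tau$ onto $\{(x,y):x\in\overline D_\tau\cap\Omega,\ y\in K_\tau(x)\}$. Lemma~\ref{lem:convex} gives the first statement.

For the second, $y(Q)$ lies in $K_{\tau'}(x(Q))$. Strands with overlapping bars in $Q$ are related in $\tau'$, and in the same way as in $\tau$. So the point of $Y_{\tau'}$ with this placement has the annotation of $Q$.
\end{proof}

\section{The Manifold of Noncrossing Placements}\label{sec:manifold}

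We now glue the pieces together near a point $P\in\NB\setminus\NN$. Rotate so that no bar of $P$ is vertical, and choose $\Omega$ and $H$ so that $x(P)\in\Omega$ and all $|y_v(P)|<H$. Let $\TT$ be the set of types with $P\in Y_\tau$. There are finitely many types, so a small neighborhood of $P$ is covered by the pieces $Y_\tau$ with $\tau\in\TT$, and meets no other piece.

\subsection{Sliding Vertices}

A \emph{cluster} is the set of all vertices with a given abscissa in $P$. Distinct clusters are ordered in the same way in all types of $\TT$. Two strands whose intervals in $P$ overlap in positive length are related in the same way in all these types, by the geometry or by the annotation. Strands with disjoint intervals in $P$ are unrelated. The remaining pairs are \emph{facing}: the right tip of one strand and the left tip of the other lie in one cluster. Thus a type in $\TT$ is determined by the order within each cluster and by the relations between facing strands.

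Suppose that a left fold $w$ encloses a vertex $v$ of its own cluster, in some type of $\TT$. The strands of $v$ do not span $w$, so $v$ is a left tip. The strands of $v$ and $w$ then overlap in positive length in $P$. It follows that $w$ encloses $v$, and $x_w<x_v$, in every type of $\TT$. It also follows that enclosure within a cluster is transitive. The mirror statements hold for right folds. We can therefore number the vertices $u_1,\dots,u_m$ so that each fold precedes the vertices that it encloses in its cluster.

\begin{lemma}\label{lem:slide}
Let $\tau\in\TT$ and $x\in D_\tau$. Let $x'$ be a vector in which the clusters have the same strict order as in $x$, each interval $I_S$ is contained in the corresponding interval for $x$, and each fold is strictly on the same side as before of the vertices that it encloses in its cluster. Then $x'\in D_{\tau'}$ for some $\tau'\in\TT$ whose relation $\prec$ is contained in that of $\tau$.
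\end{lemma}

\begin{proof}
Move linearly from $x$ to $x'$. The intervals never grow, and the weak order changes only finitely often. A nontouching placement over one point of the path remains nontouching when its abscissas move slightly further, and its relation can only lose pairs. Suppose that a type $\sigma\in\TT$ occurs just before some point of the path. That point lies in $\overline D_\sigma$ and is not pinched, and strands unrelated in $\sigma$ still have disjoint intervals there. By Lemma~\ref{lem:perturb}(b), it carries a nontouching placement with the relation of $\sigma$. Every type obtained in this way belongs to $\TT$, by Lemma~\ref{lem:piece}. So we can continue to $x'$.
\end{proof}

\subsection{Gluing the Pieces}

\begin{theorem}\label{thm:manifold}
For every open or closed chain, $\NB$ is a $2m$-manifold with interior $\NN$.
\end{theorem}

\begin{proof}
The points of $\NN$ are interior, so we must show that the link at $P$ is a PL $(2m-1)$-ball.

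The \emph{level-$i$ part} $\rho$ of a type in $\TT$ records the weak order of the abscissas of $u_1,\dots,u_i$, and the relations between facing strands whose two facing tips are among these vertices. Let $Y_\rho$ be the union of the pieces $Y_\tau$, $\tau\in\TT$, with this part. Let $\Lambda_\rho\subset\RR^{2m}$ be the subspace defined by the equalities between abscissas in $\rho$. We prove by downward induction on $i$ that
\begin{quote}
the link of $Y_\rho$ at $P$ is a PL ball of dimension $\dim\Lambda_\rho-1$.
\end{quote}
The case $i=m$ follows from Lemma~\ref{lem:piece}, since $P\notin N_\tau$. The case $i=0$ is the theorem.

Fix a level-$i$ part $\rho$ and let $v=u_{i+1}$. By symmetry, assume that $v$ is not a right tip. Let $a_1>\dots>a_k$ denote the distinct abscissas of those $u_1,\dots,u_i$ that lie in the cluster of $v$, viewed as coordinate functions. Put $a_0=\infty$ and $a_{k+1}=-\infty$. A level-$(i+1)$ part extending $\rho$ is a \emph{room of depth $j$} if $a_{j+1}<x_v<a_j$, and a \emph{door of depth $j$} if $x_v=a_j$. In either case, its remaining \emph{data} are the relations between strands with left tip $v$ and strands whose right tip is one of the $u_1,\dots,u_i$ at $a_1,\dots,a_j$. There is at most one room of depth $0$, since it has no data.

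Let $d$ be a door of depth $j$. In a placement of a type extending $d$, move $v$ slightly left or right. By Lemma~\ref{lem:piece}, $Y_d$ is contained in both $Y_r$ and $Y_{r'}$, where $r$ is the room of depth $j$ with the same data, and $r'$ is a room of depth $j-1$. In particular $Y_\rho$ is the union of its rooms.

Conversely, let $r$ be a room of depth $j\ge1$. We claim that there is a door $d$ of depth $j$ with the same data, and that
\begin{equation}\label{eq:door}
Y_r\cap\{x_v=a_j\}=Y_d .
\end{equation}
Take a point $Q$ in the left side, for example $P$. Let $Q\in Y_\tau$, where $\tau$ extends $r$. Starting from a vector in $D_\tau$, move $v$ right to $a_j$. Also take the vertices enclosed by $v$ in its cluster that have abscissa at most $a_j$, and move them into the gap immediately to the right of $a_j$, preserving their order. None of them is among $u_1,\dots,u_i$.

Each vertex that moves is a left tip or is not a tip, so no interval grows. By transitivity of enclosure, each left fold stays to the left of the vertices that it encloses in its cluster. Right folds and the vertices that they enclose in their clusters do not move. Lemma~\ref{lem:slide} thus gives a type $\tau'\in\TT$, which extends the required door $d$. The weak orders of $\tau$ and $\tau'$ differ only among vertices lying between $x_v$ and $a_j$ inclusive, and all these have the same abscissa in $Q$. So $Q\in Y_{\tau'}$ by Lemma~\ref{lem:piece}. This proves \eqref{eq:door}.

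It follows that the room of depth $0$ exists. Starting with it, add the rooms one at a time in order of depth. Let $r$ be the next room, of depth $j$ and with door $d$, and let $M$ be the union of the earlier ones. We claim that
\[
M\cap Y_r=Y_d .
\]
We already know that $Y_d$ lies in $Y_r$ and in a room of smaller depth. For the converse, note that $x_v\le a_j$ on $Y_r$, whereas $x_v\ge a_j$ on every room of smaller depth. A different room of the same depth orders some facing pair oppositely. At a point common to both rooms, the intervals of this pair cannot overlap in positive length, since the geometry or the annotation would then decide the order. So again $x_v\ge a_j$. In both cases \eqref{eq:door} places the common point in $Y_d$.

Finally, take a nontouching placement $Q$ near $P$ whose type extends $d$. Near $Q$, the set $Y_\rho$ coincides with $\Lambda_\rho$. The set $Y_r$ is the half $x_v\le a_j$, and $M$ is the half $x_v\ge a_j$. Such points $Q$ are dense in $Y_d$ near $P$, so there $Y_d$ lies in the boundaries of both $M$ and $Y_r$. The links of $M$ and $Y_r$ at $P$ are balls of dimension $\dim\Lambda_\rho-1$, and the link of $Y_d$ is a ball of dimension one less. By (T1), the link of $M\cup Y_r$ is a ball. This completes the induction.
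\end{proof}

The space $\NB$ is the product of the group of rigid motions with the subspace in which the first bar is pinned. By (T2), that subspace is a manifold. For a closed chain, its interior is the disjoint union of the clockwise and counterclockwise placements. These have disjoint closures, since small neighborhoods of a boundary point have connected interior. Hence \emph{$Y$ is a manifold with interior $N$}. Moreover, $A(\LL)$ modulo rigid motions is $X(\ell)$ for an open chain, and two disjoint copies of $X(\ell)$ for a closed chain.

\section{The Topological Carpenter's Rule Theorem}\label{sec:main}

We first describe the interior $N$. Call a length vector \emph{admissible} if the chain is open, or if the chain is closed and each length is less than the sum of the others. All points of $N$ have admissible lengths. Call a nontouching placement \emph{unfolded} if it is straight (for an open chain) or convex (for a closed chain).

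We use the infinitesimal Carpenter's Rule Theorem~\cite[Theorem 3]{CDR}, applied after erasing straight vertices. It says that a nontouching placement that is not unfolded has an infinitesimal motion with the following properties. The motion preserves bar lengths and straight angles, and it strictly increases the distance between any two vertices not joined by a straight subchain. The flow in the next proof is that of Cantarella, Demaine, Iben, and O'Brien~\cite{CDIO}, used much as in~\cite{SW}.

\begin{lemma}\label{lem:interior}
Let $B$ be a nonempty, open, convex, semi-algebraic set of admissible length vectors. Then $N_B=N\cap\lambda^{-1}(B)$ is contractible. For an open chain, each $N(\ell)$ is homeomorphic to $\RR^{n-1}$.
\end{lemma}

\begin{proof}
The map $\lambda$ is a submersion on $N$, since a simple polygon does not lie on a line. Define
\[
E(p)=\sum_{ab}\ \sum_{c\ne a,b}\bigl(|p_c-p_a|+|p_c-p_b|-|p_a-p_b|\bigr)^{-2},
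\]
where $ab$ ranges over the bars and $c$ over the vertices. This function is smooth on $N$, and its sublevel sets are compact over compact sets of lengths. Let $\Psi$ be the sum of the squares of the turn angles for an open chain, and of the negative turn angles for a closed chain. Then $\Psi$ is $C^1$ and vanishes exactly on the set $C\subset N_B$ of unfolded placements.

The infinitesimal motion above strictly decreases both $E$ and $\Psi$. A partition of unity gives a smooth vector field on $N_B\setminus C$, tangent to the fibers of $\lambda$, with the same property. Let $K\subset N_B$ be compact and let $O$ be a neighborhood of $C$. The set
\[
K'=\{p\in N_B:\lambda(p)\in\lambda(K),\ E(p)\le\max\nolimits_K E\}
\]
is compact, so $K'\cap\{\Psi\le\eta\}\subset O$ for some $\eta>0$. Multiply the field by a nonnegative smooth function, with compact support in $N_B\setminus C$, that equals $1$ on $K'\cap\{\Psi\ge\eta\}$. The forward flow stays in $K'$ and decreases $\Psi$ at a definite rate until $\Psi\le\eta$. We obtain a length-preserving ambient isotopy that carries $K$ into $O$.

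For an open chain, let $O$ be the set where all turn angles are small. Then every compact subset of $N(\ell)$ lies in an open cell, and $N(\ell)\cong\RR^{n-1}$ by Brown's theorem~\cite{Brown2}.

In general, choose $O$ to deformation retract onto the closed semi-algebraic set $C$. Then every map of a sphere into the manifold $N_B$ is homotopic to a map into $C$. So it suffices to show that $C$ is contractible. For an open chain, $C\cong B$.

For a closed chain, consider pairs consisting of $\ell\in B$ and directions $0=\phi_1\le\dots\le\phi_n\le2\pi$, such that no point of the circle carries half or more of the total weight $\sum\ell_i$. These pairs form a contractible space: move $\phi$ linearly to equal spacing, then contract $B$. The set $C$ is the subspace where $\sum\ell_j e^{\mathrm{i}\phi_j}=0$. Every pair can be brought into $C$ by a unique orientation-preserving M\"obius map of the circle fixing the direction $0$, and this map depends continuously on the pair. This is the conformal barycenter construction~\cite{DE,KM,CS}. Hence $C$ is a retract of a contractible space.
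\end{proof}

We can now state and prove the main result. A closed chain in which one bar is longer than all the others together has no configurations, and we leave it aside.

\begin{theorem}[Topological Carpenter's Rule Theorem]\label{thm:main}
Consider an open or closed chain with $n$ bars, and put $d=n-1$ or $d=n-3$, respectively. If the chain is closed, assume that no length exceeds the sum of the others.
\begin{itemize}
\item[(a)] For all lengths $\ell$, the space $X(\ell)$ is contractible.
\item[(b)] There is a nonzero polynomial $F\in\mathbb{Z}[\ell_1,\dots,\ell_n]$, depending only on the chain, such that whenever $F(\ell)\ne0$, the space $X(\ell)$ is homeomorphic to a closed $d$-dimensional ball whose interior is $N(\ell)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Since $\lambda$ is proper, (T4) shows that $X(\ell)$ is a deformation retract of
\[
W=\{Q\in Y:|\lambda(Q)-\ell|<\epsilon\}
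\]
for small $\epsilon$. By Theorem~\ref{thm:manifold}, $W$ is a manifold with interior $W\cap N$, so it is homotopy equivalent to $W\cap N$. The latter is $N_B$, where $B$ is the set of admissible vectors within $\epsilon$ of $\ell$. This set $B$ is nonempty, open, and convex, so Lemma~\ref{lem:interior} applies.

(b) Apply (T3) to $\lambda:Y\to\RR^n_{>0}$ and the subset $N$, over the field of real algebraic numbers, and extend the result to $\RR$. The boundaries of the parts lie in the zero set of a nonzero polynomial with algebraic coefficients. Multiplying by its conjugates and clearing denominators, we may take integer coefficients. Let $F$ be the product of this polynomial and all the forms $\pm\ell_1\pm\dots\pm\ell_n$.

If $F(\ell)\ne0$, then over an open box $B$ around $\ell$ there is a semi-algebraic homeomorphism of pairs
\[
\bigl(Y\cap\lambda^{-1}(B),\,N_B\bigr)\cong\bigl(X(\ell),N(\ell)\bigr)\times B .
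\]
By Theorem~\ref{thm:manifold} and (T2), $X(\ell)$ is a compact manifold with interior $N(\ell)$. For an open chain, $N(\ell)\cong\RR^d$ by Lemma~\ref{lem:interior}. For a closed chain with no straight-line configuration, the same is true by~\cite[Theorem 7]{SW}. Now apply (T5).
\end{proof}

In particular, when $F(\ell)\neq0$, every noncrossing configuration is a limit of nontouching configurations with exactly the same lengths. Moreover, any two configurations in $X(\ell)$ are joined by a motion that is nontouching except possibly at its two ends.

\section{Expansive Motions}\label{sec:expansive}

Individual configurations can be unfolded with more control. We adapt the limit argument that Pardon~\cite{Pardon} used for rectifiable curves, so that it also keeps track of the annotation.

\begin{theorem}\label{thm:expansive}
From every $P\in X(\ell)$ there is a continuous path in $X(\ell)$ along which no distance between vertices decreases, and which ends at a straight chain or at a convex, possibly flat, polygon.
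\end{theorem}

\begin{proof}
Choose $P_k\in N$ converging to $P$. By~\cite[Theorem 1]{CDR}, there is a length-preserving expansive path $\gamma_k$ in $N$ from $P_k$ to an unfolded placement. All these paths lie in one compact subset of $Y$. Only finitely many points of $Y$ have a given set of pairwise distances. So the nondecreasing quantity $\Phi=\sum_{u,v}|p_u-p_v|^2$ is constant only where $\gamma_k$ is constant. We may therefore parametrize $\gamma_k$ by $[0,1]$ so that $\Phi$ is affine in time.

The paths are equicontinuous. Otherwise there would be subarcs of diameter at least some $\eta>0$, over time intervals whose lengths tend to zero. The variation of each squared distance on these subarcs is at most that of $\Phi$, which tends to zero. A Hausdorff limit of the subarcs would then be a connected set of positive diameter on which all pairwise distances are constant. This contradicts the finiteness above. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to the required path.
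\end{proof}

\section{Exceptional Lengths}\label{sec:examples}

The condition on $\ell$ in Theorem~\ref{thm:main}(b) cannot be dropped. Both of our examples use the following observation. Suppose that two bars $ab$ and $bc$ form an acute wedge at $b$. Then every point of the closed wedge near $b$, other than $b$ itself, is strictly closer to $a$ than $b$ is.

\begin{example}
Take an open chain $v_0v_1v_2v_3$ with three unit bars. Make the angle at $v_2$ acute and nonzero, and fold $v_0v_1$ onto $v_2v_1$ on the inside of this wedge. The configuration is noncrossing, as one sees by moving $v_0$ slightly into the wedge. In every nearby point of $X(\ell)$, the vertex $v_0$ lies in the closed wedge and at distance $1$ from $v_1$. Hence $v_0=v_2$. So $X(\ell)$ is locally an arc, although $N(\ell)$ has dimension two. Thus $X(\ell)$ is not a manifold, and $N(\ell)$ is not dense in it.

For a closed example, add a vertex $v_4$ inside the wedge and join it to $v_3$ and $v_0$. The triangle $v_2v_3v_4$ is then rigid, so $X(\ell)$ is again locally an arc while $d=2$.
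\end{example}

That self-touching configurations need not be limits of nontouching ones was already noted in~\cite{ADG,IP}. The example above rests on the linear relation $\ell_1=\ell_2$, and genericity for linkages usually means that no signed sum of lengths vanishes. That condition is not enough here.

\begin{example}
Take an open chain $v_0v_1\dots v_5$, with $\ell_i=|v_{i-1}v_i|$. Let $v_1v_2v_3$ be an acute triangle, place $v_4$ at $v_1$, and place $v_0$ at the foot of the altitude from $v_1$. Direct the last bar so that the wedge $v_3v_4v_5$ is acute and has $v_2$ in its interior. Call this configuration $P$, and let $\theta$ be the signed angle between $v_1v_0$ and the normal to $v_2v_3$.

There are nontouching configurations with these lengths arbitrarily near $P$, with either sign of $\theta$. To obtain one, tilt the first bar, which lifts $v_0$ off $v_2v_3$, and then adjust the angles at $v_2$ and $v_3$ to move $v_1$ slightly into the wedge.

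In every point of $X(\ell)$ near $P$, the vertex $v_1$ lies in the closed wedge. So $|v_1v_3|\le\ell_4$, with equality only if $v_1=v_4$. By the law of cosines, the height of $v_1$ over $v_2v_3$ is at most $\ell_1$, again with equality only if $v_1=v_4$. If $\theta=0$, this height must be at least $\ell_1$, so only the last bar can move. Thus the one-dimensional set $\{\theta=0\}$ separates every small neighborhood of $P$. This cannot happen in a four-dimensional manifold with boundary.

Here $\ell_2,\dots,\ell_5$ range over an open set, and $\ell_1$ is the altitude of the triangle with sides $\ell_2,\ell_3,\ell_4$. The exceptional lengths therefore do not lie in any finite union of hyperplanes.
\end{example}

\section{Conclusion}

We have shown that the noncrossing configurations of a chain form a contractible space for all lengths, and a closed ball for generic lengths. By the examples, the first statement cannot be upgraded to the second for all lengths.

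Two questions remain. We have not found an explicit description of the exceptional lengths. We also do not know whether the expansive motions of Theorem~\ref{thm:expansive} can be chosen to depend continuously on the starting configuration.

\end{document}
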